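\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pd}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\title{Tachyon matter survives backreaction -- the global evolution of an unstable D9 brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine analytically the fate of an unstable D9 brane in type IIA string theory, using the effective action which couples its tachyon to the metric, the dilaton and the RR 9-form. We allow any coupling, a general class of potentials, and any expanding homogeneous initial data with non-positive spatial scalar curvature. We prove that the tachyon either tends to the tip of the potential or turns into tachyon matter whose comoving energy in string units has a positive limit. On flat slices the second case is generic, and tachyon matter ends up with $8/9$ of the Einstein frame energy density. This excludes the complete transfer of energy to massless closed strings inferred earlier from numerical solutions. We derive the late time fields, which contain logarithms, and compute the surviving energy at weak coupling and for a start near the tip. Finally we show that the homogeneous end state is linearly unstable to clustering.
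\end{abstract}

\section{Introduction}

At zero string coupling an unstable D-brane decays into tachyon matter, a pressureless fluid which keeps the whole energy of the brane \cite{Sen}. At finite coupling the brane emits closed strings \cite{LLM} and curves the space around it. It is natural to ask whether any tachyon matter is then left.

Demasure and Janik \cite{DJ} studied this question for the D9 brane of type IIA theory, coupled to the metric, the dilaton and the RR 9-form. They solved the flat isotropic equations numerically, with the tachyon initially at rest. The Einstein frame tachyon energy went to zero, and they concluded that all of it passes to the closed strings, however small the coupling. A heuristic balance of terms gave $a\sim t^{1/5}$, $e^\Phi\sim t^{-4/5}$ and a static string frame metric. They left two points open: why these scalings set in so slowly, and what happens when the starting point approaches the tip of the potential. The numerical solutions of \cite{LP} had indicated instead that the string frame metric collapses.

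The analytic solutions known to us omit the RR field and fix the equation of state. Dilaton gravity with pressureless matter was solved in \cite{TV}, and with the tension of a space-filling brane in \cite{DM}. Solutions of these two kinds were used to describe the late and early stages of the decay in \cite{KKK}, in four dimensions, and in \cite{Hotta}, for D9 branes with a different tachyon action. Singularity theorems for such systems are discussed in \cite{BW}.

In this note we treat the full equations of \cite{DJ}, with no numerical input, and obtain the following.
\begin{enumerate}
\item Tachyon matter survives whenever the brane decays. This holds at every coupling, for general potentials, and with anisotropy and negative spatial curvature. For the initial data of \cite{DJ} the brane always decays.
\item On flat slices the tachyon energy density does vanish, but it ends up eight times larger than that of the closed string fields. The powers of \cite{DJ} are multiplied by logarithms, and the string frame scale factor shrinks as $(\ln\tau)^{-1/9}$ in string time $\tau$.
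\item For the data of \cite{DJ} the surviving energy is given by (\ref{e.weak}) at weak coupling and by (\ref{e.tip}) near the tip.
\item Linear density perturbations grow as $t^{8/5+o(1)}$.
\end{enumerate}

Section 2 recalls the solution in a fixed background and section 3 sets up the coupled equations. The results are derived in section 4, and their scope is discussed in section 5.

\section{The rolling tachyon in a fixed background}

We use the Lagrangian $-V(T)\sqrt\Delta$ with $\Delta=1+(\pd T)^2$ \cite{Sen,DBI}. For a homogeneous tachyon it is convenient to introduce a rapidity $\eta$. The equation of motion becomes
\begin{equation}\label{e.free}
\dot T=\tanh\eta,\qquad \dot\eta=k(T),\qquad k\equiv-V'/V ,
\end{equation}
with $\Delta=\sech^2\eta$, and the energy $V\cosh\eta$ is conserved.

Take $V=1/\cosh(T/\sqrt2)$ and start at rest from $T_0>0$. The solution is $\sinh(T/\sqrt2)=\sinh(T_0/\sqrt2)\cosh(\tau/\sqrt2)$. With $V_0=V(T_0)$ we have $\Delta=V^2/V_0^2$, and the substitution $y=\tanh(\tau/\sqrt2)$ gives an integral needed later:
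\begin{equation}\label{e.I}
\int_0^\infty\Delta\,d\tau=\sqrt2\int_0^1\frac{dy}{1-V_0^2y^2}=\frac{\sqrt2}{V_0}\artanh V_0 .
\end{equation}

\section{Coupling to the massless closed string fields}

The brane couples to the 9-form through $\lm f(T)\,dT\wedge C_9$, where $\lm>0$ is proportional to $g_s$. Let $F$ be the scalar dual to $dC_9$. The RR equation is $dF=\lm f(T)\,dT$, so $F$ is a function of $T$ containing one integration constant. The other equations of \cite{DJ} follow from the string frame action
\begin{equation}
S=\frac1{16\pi G_{10}}\int d^{10}x\sqrt{-g}\left[e^{-2\Phi}\big(R+4(\pd\Phi)^2\big)-\tfrac12F(T)^2-\lm e^{-\Phi}V\sqrt\Delta\right].
\end{equation}
We assume that $V>0$ and $f$ are smooth and that
\begin{equation}\label{e.hyp}
T\,k(T)>0\ \ (T\ne0),\qquad \liminf_{|T|\to\infty}|k|>0,\qquad \sup|f|/V<\infty .
\end{equation}
This covers Gaussian potentials and the \emph{standard choice} $f=V=1/\cosh(T/\sqrt2)$ of \cite{DJ,LP}.

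With $\rho=\lm e^\Phi V/\sqrt\Delta$ and $u=\frac12e^{2\Phi}F^2$ the field equations are
\begin{align}
R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi&=\tfrac12\rho\,\pd_\mu T\pd_\nu T-\big(\tfrac12u+\tfrac14\rho\Delta\big)g_{\mu\nu},\\
R+4\Box\Phi-4(\pd\Phi)^2&=\tfrac12\rho\Delta,\\
\nabla_\mu\big(e^{-2\Phi}\rho\,\pd^\mu T\big)&=\lm fF-k\,e^{-2\Phi}\rho\Delta .\label{e.cov}
\end{align}

We take $T$ and $\Phi$ to depend only on $\tau$, and
\begin{equation}
ds^2=-d\tau^2+g_{ij}(\tau)\,\sigma^i\sigma^j .
\end{equation}
The $\sigma^i$ are left invariant forms on a nine-dimensional Lie group, all of whose left invariant metrics are assumed to have non-positive scalar curvature. Every solvable group has this property \cite{Milnor}, so flat and hyperbolic slices are included. Let $r$ be the Ricci matrix of the slices and $\kappa=-\tr r\ge0$. A dot denotes $d/d\tau$, and
\begin{gather*}
h=\tfrac12g^{-1}\dot g,\qquad \theta=\tr h,\qquad |h|^2=\tr h^2,\\
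v=\sqrt{\det g_{ij}},\qquad W=ve^{-2\Phi},\qquad w=\dot W/W=\theta-2\dot\Phi .
\end{gather*}
Here $-\ln W$ is the usual shifted dilaton \cite{TV}. The equations reduce to
\begin{align}
w^2&=|h|^2+\kappa+\rho+u,\label{e.con}\\
\dot w&=-|h|^2-\tfrac12(\rho+u)+\tfrac14\rho\Delta,\label{e.w}\\
\dot h+wh&=-r-\big(\tfrac12u+\tfrac14\rho\Delta\big)\mathbf 1,\label{e.h}\\
\ddot\Phi+w\dot\Phi&=-\tfrac14\rho-\tfrac54\rho\Delta-\tfrac52u,\label{e.dil}\\
\dot\eta&=k(T)-\gamma\tanh\eta-\eps\sech\eta,\label{e.eta}
\end{align}
where again $\dot T=\tanh\eta$, and
\[
\gamma=\tfrac12(w+\theta),\qquad \eps=e^\Phi Ff/V .
\]
The $0i$ equations only restrict the initial data.

The string frame energies per comoving volume of the tachyon and of the RR field are $E=W\rho$ and $U=Wu$. Differentiating $E=\lm ve^{-\Phi}V\cosh\eta$ and using (\ref{e.eta}) gives
\begin{equation}\label{e.E}
\dot E/E=\gamma\Delta-\eps\,\dot T\sqrt\Delta .
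\end{equation}

The Einstein frame time and mean scale factor are given by $dt=e^{-\Phi/4}d\tau$ and $a=v^{1/9}e^{-\Phi/4}$. In the normalization of \cite{DJ} the Einstein frame energy densities are
\begin{equation}\label{e.T00}
T_{00}[T]=\tfrac12e^{\Phi/2}\rho,\qquad T_{00}[\Phi]=\tfrac14e^{\Phi/2}\dot\Phi^2,\qquad T_{00}[C_9]=\tfrac12e^{\Phi/2}u .
\end{equation}
By (\ref{e.con}), $w$ never vanishes and $|\theta|\le3|h|<3|w|$. The Hubble parameter $H=d\ln a/dt=e^{\Phi/4}(9w-\theta)/72$ therefore has the sign of $w$. As in \cite{DJ} we consider expanding solutions, $w>0$.

\section{Analytic results}

Below $c$ and $K$ denote positive constants which may change from line to line. The symbol $\simeq$ means that the ratio of the two sides tends to one, and a subscript $0$ marks initial values.

\subsubsection*{Global evolution}

We first obtain a Riccati inequality from the constraint, following the method of Wald \cite{Wald}. Put $z=w-\theta/18$, so that $\frac56w\le z\le\frac76w$. Equation (\ref{e.w}) and the trace of (\ref{e.h}) give
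\[
\dot z\le-|h|^2-\frac\kappa{18}-\frac\rho8-\frac u4+\frac{w|h|}6\le-\frac{w^2}{24}\le-\frac3{98}z^2 .
\]
The middle step uses $w|h|/6\le|h|^2/2+w^2/72$ and (\ref{e.con}). Integrating, and using (\ref{e.con}) again, we find
\begin{equation}\label{e.bound}
w\le\frac{40}{\tau+28/w_0},\qquad |\gamma|\le2w,\qquad|\eps|\le Kw .
\end{equation}
On a finite time interval this bounds $|h|$ and $\dot\Phi$, and hence $g$, $g^{-1}$ and $\Phi$. Since $|\dot T|<1$, $T$ is bounded, and then so is $\eta$ by (\ref{e.eta}). The solution thus exists for all $\tau\ge0$, and $\dot\eta=k(T)+O(1/\tau)$.

Suppose that $T$ does not tend to zero. Then, up to a reflection of $T$, we have $\limsup T>T_1$ for some $T_1>0$. By (\ref{e.hyp}), at late times $\dot\eta\ge c$ whenever $T\ge T_1$. From then on the solution cannot leave the quadrant $T\ge T_1$, $\eta\ge0$.

It must also enter this quadrant. If $T\ge T_1$ at all late times, $\eta$ grows until it is positive. Otherwise $T$ crosses $T_1$ upwards at arbitrarily late times, and $\eta\ge0$ at such a crossing. Hence $\eta\ge c\tau-K$, and we say that the brane \emph{decays}.

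\subsubsection*{Tachyon energy}

If the brane decays, $\sqrt\Delta=\sech\eta$ is exponentially small. The right hand side of (\ref{e.E}) is then integrable and $\ln E$ has a finite limit. We have proved the main result.

\medskip\noindent\emph{Assume (\ref{e.hyp}). For every $\lm>0$, every expanding solution exists for all $\tau\ge0$. Either $T\to0$, or $|T|=\tau+O(1)$ and}
\begin{equation}\label{e.main}
\Delta=O(e^{-c\tau}),\qquad E=E_\infty+O(e^{-c\tau}),\qquad 0<E_\infty<\infty .
\end{equation}

The number $E_\infty$ does not depend on a choice of frame. It is the limit of $|P|$, where $P=E\dot T$ is the momentum conjugate to $T$.

In both cases $\Phi$ is bounded above. In the first, $\lm e^\Phi V\le w^2$. In the second, (\ref{e.dil}) gives $\frac{d}{d\tau}(W\dot\Phi)\le-E/4$, so $\dot\Phi$ is eventually negative. Therefore $t\to\infty$ and $T_{00}[T]\le\frac12e^{\Phi/2}w^2\to0$. This proves the vanishing observed in \cite{DJ}. However, it occurs even if the brane never decays, so it is not evidence that the open string energy has been transferred.

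\medskip\noindent\emph{On flat slices, if $k'(0)>0$, the brane decays for almost all initial data.}

\medskip\noindent To see this, choose axes in which $g$ and $h$ are diagonal; by (\ref{e.h}) they remain so. If $T\to0$ then $\dot\eta\to0$, hence $\eta\to0$, and $(T,\eta,h,w)$ tends to the origin. Near the origin (\ref{e.con}) can be solved smoothly for $e^\Phi$. This leaves an autonomous system whose only nonzero eigenvalues are $\pm\sqrt{k'(0)}$. The centre-stable manifold theorem \cite{Shub} places all forward orbits staying near such an equilibrium in one $C^1$ hypersurface. The non-decaying data lie in the countable union of its preimages at integer times, which has measure zero.

\subsubsection*{Static initial conditions}

By \emph{static data} we mean those of \cite{DJ}: the standard choice of $V$ and $f$, flat isotropic slices, and
\[
T=T_0>0,\qquad \dot T=\Phi=\dot\Phi=F=0,\qquad v=1\qquad\text{at }\tau=0 .
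\]
Then $E_0=\lm V_0$ and $w_0=\theta_0=\gamma_0=\sqrt{9\lm V_0/8}$. The flux produced by the rolling pulls the tachyon back with a force proportional to $\lm$, so we must check that these data are never exceptional.

Since $\dot\eta_0>0$, there is an initial interval on which $\eta>0$. On it $F\ge0$ and $k$ increases. Equations (\ref{e.cov}) and (\ref{e.dil}) give
\[
\dot P\le kE\Delta,\qquad -\frac{d}{d\tau}(W\dot\Phi)\ge\tfrac32E\Delta .
\]
Hence $\dot\Phi\le0$ and $P\le k\int_0^\tau E\Delta\le\frac23kW|\dot\Phi|$. For $\eps=e^\Phi F$ it follows that
\[
\dot\eps=\dot\Phi\,\eps+\sqrt\Delta\,P/W\le|\dot\Phi|\big(\tfrac23k-\eps\big).
\]
As $\eps_0=0$ and $k$ increases, we conclude that
\begin{equation}\label{e.mono}
0\le\eps\le\tfrac23k,\qquad \dot\eta\ge\tfrac13k-\gamma\tanh\eta .
\end{equation}
The last expression is positive at $\eta=0$, so $\eta$ cannot return to zero.

\medskip\noindent\emph{For static data with any $\lm>0$ and $T_0>0$, $T$ increases monotonically and the brane decays. It leaves the flux $F_\infty=\lm\int_{T_0}^\infty V\,dT>0$.}

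\subsubsection*{Asymptotic region in the string frame}

Consider any decaying solution with flat slices, not necessarily isotropic. By (\ref{e.hyp}), $F$ approaches a limit $F_\infty$ exponentially fast. By (\ref{e.bound}), $v$ and $1/v$ grow at most like a power of $\tau$. Equations (\ref{e.con})--(\ref{e.h}) give
\begin{equation}\label{e.flat}
2\ddot W=E+U+\tfrac12E\Delta,\qquad \frac{d}{d\tau}(Wh)=-\big(\tfrac12U+\tfrac14E\Delta\big)\mathbf 1 .
\end{equation}
Thus $W\ge c\tau^2$ and the traceless part of $Wh$ is constant. The shape $v^{-2/9}g_{ij}$ therefore converges, with error $O(1/\tau)$.

If $F_\infty=0$, then $U$ is exponentially small, $W\simeq E_\infty\tau^2/4$ and $h=O(\tau^{-2})$. The metric becomes static and $\tau e^\Phi$ has a positive limit. This is the behaviour of the solutions of \cite{TV,KKK}.

Now let $F_\infty\ne0$. The quantity $W\theta$ decreases, and it must become negative. Otherwise $v$ and eventually $U$ would be bounded below, forcing $W\theta\to-\infty$. So
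\[
x\equiv 9F_\infty^2\,v/E_\infty
\]
eventually decreases to a limit $x_\infty\ge0$. Up to exponentially small terms $U=E_\infty x/18$, and (\ref{e.flat}) integrates to
\begin{equation}\label{e.int}
\dot W=\frac{E_\infty}2\int_0^\tau\Big(1+\frac x{18}\Big)+O(1),\qquad
W\frac{\dot x}x=-\frac{E_\infty}4\int_0^\tau x+O(1).
\end{equation}
It follows that $\tau\dot x/x\to-x_\infty/(1+x_\infty/18)$. This is consistent with $x\to x_\infty$ only if $x_\infty=0$.

Hence $\tau\dot x/x\to0$ and $x=\tau^{o(1)}$. L'H\^opital's rule then gives $\int_0^\tau\tau^mx^n\simeq\tau^{m+1}x^n/(m+1)$ for $m,n\ge0$. Inserting this in (\ref{e.int}) yields $\tau\dot x\simeq-x^2$, that is $x\simeq1/\ln\tau$.

To reach the next order we use $\int x=\tau x-\int\tau\dot x$ twice. The first use gives $\int x=\tau(x+O(x^2))$, and so
\begin{equation}\label{e.W}
W=\frac{E_\infty\tau^2}4\Big(1+\frac x{18}+O(x^2)\Big),\quad \tau w=2+O(x^2),\quad \tau\theta=-x+O(x^2).
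\end{equation}
The second gives $\int x=\tau(x+x^2+O(x^3))$, and so
\[
\tau\dot x=-x^2-\tfrac{17}{18}x^3+O(x^4).
\]
The derivative of $1/x+\frac{17}{18}\ln x$ with respect to $\ln\tau$ is therefore $1+O(x^2)$, and the error is integrable in $\ln\tau$. Write $L=1/x$.

\medskip\noindent\emph{Every decaying flat solution with $F_\infty\ne0$ satisfies, after a linear change of the spatial coordinates,}
\begin{gather}
ds^2=-d\tau^2+L^{-2/9}\big(\delta_{ij}+O(1/\tau)\big)dx^idx^j,\qquad
e^\Phi=\frac{2\,(1+O(1/L))}{3|F_\infty|\,\tau\sqrt L},\label{e.string}\\
L=\ln\tau+\tfrac{17}{18}\ln\ln\tau+\mathrm{const}+o(1).
\end{gather}
In particular, for static data the string frame scale factor never tends to a nonzero constant.

\subsubsection*{Asymptotic region in the Einstein frame}

From (\ref{e.W}) we have $\tau\dot\Phi=-1-x/2+O(x^2)$. One checks by differentiation that
\[
t=\tfrac45\,\tau e^{-\Phi/4}\big(1-x/10+O(x^2)\big).
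\]
Hence $x\simeq5/(4\ln t)$. The component $C$ of the 9-form obeys $\dot C=Fv$. The leading behaviour of the fields is then
\begin{equation}\label{e.einstein}
\begin{aligned}
e^\Phi&\simeq\big(\tfrac{45}{16}F_\infty^2\,t^2\ln t\big)^{-2/5},&\qquad a&\propto t^{1/5}(\ln t)^{-1/90},\\
|T|&\propto t^{4/5}(\ln t)^{-1/10},& C&\propto t^{4/5}(\ln t)^{-11/10}.
\end{aligned}
\end{equation}
The two quantities plotted in \cite{DJ} to test the scaling are
\begin{equation}
tH=\frac15-\frac{1+o(1)}{90\ln t},\qquad t\frac{d\Phi}{dt}=-\frac45-\frac{2+o(1)}{5\ln t}.
\end{equation}
This explains the slow convergence found there.

One can also see directly why pure powers fail. Insert them in the two asymptotic equations of \cite{DJ}, with $\alpha=t^2F_\infty^2e^{5\Phi/2}$ and $\beta=t^2T_{00}[T]$. The result is $\frac54\alpha+\frac12\beta=\frac{16}{25}=\frac18\alpha+\frac12\beta$, which forces $\alpha=0$.

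Finally, $\tau^2\rho\to4$ and $u/\rho\simeq x/18$, so (\ref{e.T00}) gives
\begin{equation}\label{e.share}
T_{00}[T]\simeq\frac{32}{25\,t^2},\qquad T_{00}[\Phi]\simeq\frac4{25\,t^2},\qquad T_{00}[C_9]\simeq\frac4{45\,t^2\ln t}.
\end{equation}
If $F_\infty=0$ the first two are unchanged and the third is smaller still.

\medskip\noindent\emph{In every decaying flat solution the tachyon share of the total Einstein frame energy density tends to $8/9$.}

\medskip\noindent The comoving energy $a^9T_{00}[T]=\frac12Ee^{\Phi/4}$ does tend to zero, as reported in \cite{DJ}. This is due entirely to the factor $e^{\Phi/4}$, which converts any fixed mass from string units to Einstein frame units.

\subsubsection*{The final energy at weak coupling}

Take static data with $T_0$ fixed and $\lm\to0$. We have $w=O(\sqrt\lm)$ by (\ref{e.bound}), and $\eps=O(\lm)$ because $\Phi\le0$. Also $|\dot\gamma|\le Kw^2$, so $\gamma=w_0+O(\lm\tau)$. By (\ref{e.mono}), $\eta\ge c\tau$ uniformly in small $\lm$. Integrating (\ref{e.E}) gives
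\[
\ln(E_\infty/E_0)=w_0\int_0^\infty\Delta\,d\tau+O(\lm).
\]
Let $N$ be the distance of $(T,\eta)$ from the solution of (\ref{e.free}) with the same data. Between the two solutions both $\sech^2\eta$ and $k'(T)$ are $O(e^{-c\tau})$. Hence $\dot N\le Ke^{-c\tau}N+K\sqrt\lm$, and Gronwall's inequality gives $N\le K\sqrt\lm\,\tau$. The integral of $\Delta$ thus differs from (\ref{e.I}) by $O(\sqrt\lm)$, and
\begin{equation}\label{e.weak}
\frac{E_\infty}{E_0}=1+\frac32\sqrt{\frac\lm{V_0}}\,\artanh V_0+O(\lm).
\end{equation}
The free result is recovered continuously as $g_s\to0$. The first correction is of order $\sqrt{g_s}$, and it \emph{increases} the energy.

\subsubsection*{The tip of the potential}

Now take static data with $\ell\equiv\ln(1/T_0)\to\infty$. All estimates here are uniform in $0<\lm\le\lm_1$, for any fixed $\lm_1$. In particular $w\le K/(1+\tau)$. Let $\tau_*$ be the time at which $T=1$. For $\tau\le\tau_*$ we have $F\le\lm T$, so $\eps\le\rho T/V\le Kw^2T$ and $U/E=\eps^2/(2\rho)\le KT^2$.

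We first find $\tau_*$. The ratio $q=\dot T/T\ge0$ starts at zero and obeys
\[
\dot q=(1-q^2T^2)\Big[\frac{k-\eps\sqrt\Delta}T-\gamma q\Big]-q^2 .
\]
By (\ref{e.mono}) the fraction lies between $k(1)/3$ and $1/2$. Therefore $q\le K$, and since $\int_0^{\tau_*}q=\ell$ we have $\tau_*\to\infty$. Next, $\dot q\ge c-Kq$, so $q$ has a positive lower bound on $[1,\tau_*]$. Hence $T\le Ke^{-c(\tau_*-\tau)}$, and on $[0,\tau_*]$
\begin{equation}\label{e.small}
\int T^2=O(1),\qquad\int wT^2=O(1/\tau_*),\qquad\int w=O(\ln\tau_*).
\end{equation}
We also have $\dot q=\frac12-q^2+O(w+T^2)$. Thus $|q-1/\sqrt2|$ is damped at a rate of at least $1/\sqrt2$, and its integral is $O(\ln\tau_*)$. It follows that
\begin{equation}\label{e.taustar}
\tau_*=\sqrt2\,\ell+O(\ln\ell).
\end{equation}

To follow the energy we use the positive variables $A=W(w+\theta/3)$ and $B=W(w-\theta/3)$, with $A_0=2B_0=\sqrt{2\lm V_0}$. The constraint reads $AB=W(E+U)$, so $E/A$ and $E/B$ are at most $2w$. From (\ref{e.flat}),
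\[
\dot A=\tfrac12E\dot T^2-U=E\,O(T^2),\qquad \dot B=\tfrac12E+E\Delta+2U=\tfrac32E\big(1+O(T^2)\big).
\]
By (\ref{e.small}), $A=A_0(1+O(1/\ell))$. Since $\gamma=(E+U)\big(\frac1B-\frac1{2A}\big)$, equation (\ref{e.E}) becomes
\[
\frac{\dot E}E=\frac{2\dot B}{3B}-\frac{\dot B}{3A}+O(wT^2).
\]
Put $Y=B/B_0$ and note that $\int\dot B/A=O(\ln\ell)$. Integration gives, throughout $[0,\tau_*]$,
\[
E/E_0=Y^{2/3}e^{-(Y-1)/6}\,\big(1+O(\ln\ell/\ell)\big).
\]

Define a function $\cE(\xi)$ parametrically by
\begin{equation}\label{e.cE}
\cE=Y^{2/3}e^{-(Y-1)/6},\qquad \xi=\frac13\int_1^Yy^{-2/3}e^{(y-1)/6}dy,\qquad Y\ge1 .
\end{equation}
It describes the brane energy along the $T=0$ solution of \cite{DM}. The equation for $B$ says that $\dot\xi=\sqrt{\lm V_0/2}\,\big(1+O(T^2+\ln\ell/\ell)\big)$. By (\ref{e.small}) and (\ref{e.taustar}),
\[
\xi(\tau_*)=\sqrt\lm\,\ell\,\big(1+O(\ln\ell/\ell)\big).
\]
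At large $\xi$ we have $\cE\simeq2/\xi$. Hence $d\ln\cE/d\ln\xi=\xi\cE\,(2/Y-1/2)$ is bounded, and the relative error in $\xi$ causes a relative error of at most the same order in $\cE$.

After $\tau_*$, (\ref{e.mono}) gives $\dot\eta\ge c$, so by (\ref{e.E}) $\ln E$ changes only by $O(1/\ell)$.

\medskip\noindent\emph{For static data with $T_0=e^{-\ell}\to0$, uniformly in $0<\lm\le\lm_1$,}
\begin{equation}\label{e.tip}
\frac{E_\infty}{E_0}=\cE\big(\sqrt\lm\,\ell\big)\Big(1+O\Big(\frac{\ln\ell}\ell\Big)\Big).
\end{equation}

For small $\xi$ one has $\cE=1+\frac32\xi+\dots$, which matches (\ref{e.weak}). The maximum is $4^{2/3}e^{-1/2}\approx1.53$, at $Y=4$. At fixed coupling $E_\infty\simeq2\sqrt\lm/\ln(1/T_0)$. The limits $g_s\to0$ and $T_0\to0$ therefore do not commute: $E_\infty/E_0$ tends to $1$ if $g_s\to0$ first, and to $0$ if $T_0\to0$ first.

\subsubsection*{Inhomogeneous perturbations}

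Take the standard choice of $V$ and $f$ and a flat isotropic solution with $T\to+\infty$. Consider a scalar perturbation with wave vector $\vec p\ne0$ in synchronous gauge. To first order (\ref{e.w}) is unchanged, while the right hand sides of (\ref{e.dil}) and (\ref{e.E}) gain the spatial Laplacian terms $\nabla^2\Phi$ and $\dot T\nabla^2T$.

Put $D=\delta\rho/\rho$, $\varphi=\delta\Phi$ and $\omega=|\vec p\,|v^{-1/9}$, and eliminate $\delta\eta=(D-\varphi+k\,\delta T)/\dot T$. Up to terms with exponentially small coefficients we obtain
\begin{align*}
\dot D&=-\delta w-\omega^2\delta T,\qquad\qquad \delta\dot T=0,\\
\delta\dot w&=-\tfrac29\theta\,(\delta w+2\dot\varphi)-\tfrac12\rho D-u\varphi,\\
\ddot\varphi+w\dot\varphi+\omega^2\varphi&=-\dot\Phi\,\delta w-\tfrac14\rho D-5u\varphi .
\end{align*}
The two linearized constraints fix the spatial curvature perturbation and its time derivative, so the five initial values in this system are free.

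In the background, $(\tau w,\tau\dot\Phi,\tau^2\rho)\to(2,-1,4)$, while $\tau\theta$ and $\tau^2u$ tend to zero and $\omega=\tau^{o(1)}$. Define
\[
X=D-\tau\,\delta w,\qquad Z=\big(2D+\tau\,\delta w,\ \tau\dot\varphi,\ \tau\omega\varphi,\ \tau^{3/2}\delta T\big).
\]
Let a prime denote $d/d\ln\tau$. Up to terms of size $o(1)(|X|+|Z|)$,
\begin{gather*}
X'=2X,\qquad Z_1'=-Z_1,\qquad Z_4'=\tfrac32Z_4,\\
Z_2'=-Z_2-\tau\omega Z_3-X,\qquad Z_3'=Z_3+\tau\omega Z_2 .
\end{gather*}
The terms with $\tau\omega$ cancel in the Euclidean norm, so $|Z|'\le\frac32|Z|+|X|$ to the same accuracy. On the boundary of the cone $|Z|<3|X|$ this equals $\frac{11}2|X|$, which is less than $3|X|'=6|X|$. At late times a solution therefore cannot leave the cone.

Inside the cone $|X|=\tau^{2+o(1)}$ and $(Z_1/X)'=-3Z_1/X+o(1)$. Hence $D=(X+Z_1)/3\simeq X/3$. The gauge invariant density contrast on slices of constant $T$, in either frame, differs from $D$ by $O(|\varphi|+|\delta T|/\tau)=o(D)$.

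\medskip\noindent\emph{For every $\vec p\ne0$ there is an open set of linear perturbations whose density contrast grows as $\tau^{2+o(1)}=t^{8/5+o(1)}$.}

\medskip\noindent Clustering of tachyon matter in four-dimensional Einstein gravity was found in \cite{cluster}.

\section{Discussion}

Coupling to the metric, the dilaton and the RR 9-form does not remove tachyon matter. The reason is contained in (\ref{e.E}): every term which changes the string frame energy carries a factor $\sqrt\Delta$. This factor falls exponentially, while the closed string fields change only like powers of time. For static data at weak coupling, most of the energy is lost only if the brane first stays at the tip for a time much longer than $1/\sqrt{g_s}$. Even then the remainder comes to make up $8/9$ of the total energy density.

These are statements about the classical effective action. They hold for all $\lm$, but one expects the action to describe string theory only for small $\lm$. It contains no massive closed strings, so our results do not say what tachyon matter is made of. They are compatible with Sen's proposal, reviewed in \cite{SenCosm}, that it is a dual description of a gas of heavy closed strings.

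We have excluded positive spatial curvature, for which the universe can recollapse, and have derived the detailed asymptotics only for flat slices. The growth of perturbations was established at linear order. Their nonlinear evolution, in which caustics are expected \cite{FKS}, remains an open problem.

\end{document}
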